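# Exact variance asymptotics for the area of the convex hull of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wade and Xu showed that, given more than four moments, the variance of the area of the convex hull of a planar random walk is governed by two Brownian constants: $v_0$ without drift and $v_+$ with drift. They asked for the values of these constants. We evaluate both exactly, as explicit convergent integrals. In particular, we obtain the variance of the area of the convex hull of planar Brownian motion. We also prove the variance asymptotics assuming only two moments, which is optimal.

## 1. Introduction and results

Let $S_n=Z_1+\dots+Z_n$ be a random walk in $\mathbb R^2$ whose steps are distributed as $Z$, with mean $\mu$ and covariance matrix $\Sigma$. If $\mu\ne0$, let $\sigma_\perp^2$ be the variance of the component of $Z$ orthogonal to $\mu$. Let $A_n$ and $L_n$ be the area and perimeter of $\operatorname{conv}\{S_0,\dots,S_n\}$.

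Let $B$ be a standard planar Brownian motion and $w$ a standard linear one. Put
$$\mathsf A=\operatorname{Area}\operatorname{conv}B[0,1],\qquad \tilde{\mathsf A}=\operatorname{Area}\operatorname{conv}\{(t,w(t)):0\le t\le1\},$$
and let $v_0=\operatorname{Var}\mathsf A$ and $v_+=\operatorname{Var}\tilde{\mathsf A}$. It is known that $\mathbb E\mathsf A=\pi/2$ [3] and $\mathbb E\tilde{\mathsf A}=\sqrt{2\pi}/3$ [12].

### Previous results

Wade and Xu [12] proved that if $\mathbb E|Z|^2<\infty$, then
$$n^{-1}A_n\Rightarrow\sqrt{\det\Sigma}\,\mathsf A\quad(\mu=0),\qquad n^{-3/2}A_n\Rightarrow|\mu|\sigma_\perp\tilde{\mathsf A}\quad(\mu\neq0).\tag{1}$$
Assuming $\mathbb E|Z|^p<\infty$ for some $p>4$, they deduced
$$n^{-2}\operatorname{Var}A_n\to v_0\det\Sigma\quad(\mu=0),\qquad n^{-3}\operatorname{Var}A_n\to v_+|\mu|^2\sigma_\perp^2\quad(\mu\ne0).\tag{2}$$
The extension to intrinsic volumes by Cygan, Sandrić and Šebek [2, Proposition 4.1] also requires more than four moments for the area.

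For the constants, [12] gives
$$8.15\cdot10^{-7}\le v_0\le5.22,\qquad 1.44\cdot10^{-6}\le v_+\le2.08,$$
and poses the problem of exact evaluation. Exact variances are known for the *perimeter*: see Goldman [4] for the Brownian bridge and the journal version of [12] for Brownian motion. Kabluchko [5] recently found the one-point coverage function of the Brownian hull. For the two area variances, the July 2026 account in [6] still records only the bounds of [12], and I know of no later improvement.

### New results

For $\alpha>0$ define
$$G_\alpha(x)=\int_{\mathbb R}\frac{y\tanh(y/2)}{2\alpha\cosh\frac{\pi(x-y)}{2\alpha}}\,dy,\qquad J(\alpha)=\int_0^\infty\frac{x^2}{\sinh x}\tanh\Big(\frac{\pi x}{2\alpha}\Big)G_\alpha(x)^2\,dx .$$
Write $\operatorname{Si}(x)=\int_0^x t^{-1}\sin t\,dt$.

**Theorem 1.** We have $J(\alpha)=36\zeta(3)+O(\alpha^4)$ as $\alpha\downarrow0$, and
$$\boxed{\,v_0=\frac{3\zeta(3)}8\Big(\pi\operatorname{Si}(\pi)-1+\frac2{\pi^2}\Big)-\frac{\pi^2}4+\frac\pi4\int_0^\pi\frac{\sin\alpha}{\alpha^5}\big(J(\alpha)-36\zeta(3)\big)\,d\alpha.\,}$$

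Next, for $z>0$ and $\lambda\in\mathbb R$, put $\gamma=\sqrt{2z}$ and
$$\kappa_1(z)=\frac{\gamma}{\sinh\gamma},\qquad\kappa_2(z)=\int_z^\infty\kappa_1(y)\,dy,$$
$$\Psi(\lambda,z)=\int_0^1e^{\lambda(x-1/2)}\frac{\sinh(\gamma(1-x))}{\sinh\gamma}\,dx=\frac{e^{-\lambda/2}(\gamma\coth\gamma+\lambda)-e^{\lambda/2}\gamma/\sinh\gamma}{\gamma^2-\lambda^2}.$$
Let $\Psi_j=(-\partial_z)^j\Psi$.

**Theorem 2.** We have
$$\boxed{\,v_+=\frac13+\frac{\pi^2}{96}-\frac{2\pi}9+2(I_1+I_2),\,}$$
where $I_1,I_2$ are the following convergent integrals of positive functions:
$$I_j=\int_{\mathbb R}d\lambda\int_{\lambda^2/2}^\infty dz\int_z^\infty dz'\;\frac{(z-\lambda^2/2)^{j+1}}{(j+1)!}\,\frac{\kappa_j(z)-\kappa_j(z')}{z'-z}\,\Psi_j(\lambda,z)\Psi_j(\lambda,z').$$

**Theorem 3.** Let $p\ge2$ and $\mathbb E|Z|^p<\infty$. Then all moments of order at most $p$ converge in (1). In particular, (2) holds whenever $\mathbb E|Z|^2<\infty$.

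Conversely, suppose $Z$ is not supported on a line through the origin and $\mathbb E|Z|^p=\infty$. Then $\mathbb EA_n^p=\infty$ for every $n\ge2$.

*Numerical comparison (not rigorous, and not used in the proofs).* Approximate quadrature in Theorem 1 gives $v_0\approx0.3076$. The Monte Carlo estimate of Schawe, Hartmann and Majumdar [10, Table I] is $0.3078(3)$. A coarser quadrature gives $I_1+I_2\approx0.140$ and so $v_+\approx0.02$. The simulation estimate in [12] is $0.019$.

Theorem 1 is proved in Sections 2–4. The key step expresses the *squared* area of a convex body through the tangent lengths of its circumscribed wedges. This identity is in the tradition of the visual-angle formulas of Crofton and Hurwitz (see [1]). For the Brownian hull, the joint law of the two tangent lengths can be computed. The use of a wedge to treat two directions at once is familiar from work on the perimeter and on correlated maxima [4, 9]. Theorems 2 and 3 are proved in Sections 5 and 6.

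## 2. An identity for the squared area

Let $\mathcal K$ be a compact convex planar set with nonempty interior. Write $n_x$ for its outer normal at $x\in\partial\mathcal K$, which is defined almost everywhere for arc length $ds$. Put
$$\omega(x,y)=\big((y-x)\cdot n_y\big)\big((x-y)\cdot n_x\big)\ge0,\qquad\alpha(x,y)=\pi-\angle(n_x,n_y)\in[0,\pi].$$
Two applications of the divergence theorem give
$$\iint_{(\partial\mathcal K)^2}\omega\,ds_x\,ds_y=3\int_{\partial\mathcal K}\int_{\mathcal K}(x-y)\cdot n_x\,dy\,ds_x=6\operatorname{Area}(\mathcal K)^2.\tag{3}$$

For $0<\alpha<\pi$, the supporting lines with outer normals at angles $\theta_1=\theta$ and $\theta_2=\theta+\pi-\alpha$ bound a wedge of opening $\alpha$ containing $\mathcal K$. For all but countably many $\theta$, each line touches $\mathcal K$ at a single point $P_i$. Let $r_i$ be the distance from $P_i$ to the vertex of the wedge. By the cosine rule,
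$$r_1+r_2\le\operatorname{diam}(\mathcal K)/\sin(\alpha/2).\tag{4}$$
Define $M_{jk}(\alpha)=\int_0^{2\pi}r_1^jr_2^k\,d\theta$.

**Lemma 4.** Let $\chi\in C^\infty[0,\pi]$ vanish near $0$ and equal $1$ near $\pi$. Then
$$2\iint\chi(\alpha(x,y))\,\omega\,ds_x\,ds_y=\int_0^\pi\Big[6\chi M_{22}-2\chi'\sin\alpha\,(M_{31}+M_{13})+\chi''\sin^2\alpha\,M_{22}\Big]d\alpha .$$

*Proof.* First suppose that $\partial\mathcal K$ is smooth with positive curvature. Let $n_i,t_i,\varrho_i$ be the outer normal, anticlockwise tangent and radius of curvature at $P_i$. Regard $\theta_1,\theta_2$ as independent variables, with derivatives $\partial_1,\partial_2$. Put $s=\sin(\theta_2-\theta_1)=\sin\alpha$. Then
$$\partial_iP_i=\varrho_it_i,\qquad t_1\cdot n_2=-t_2\cdot n_1=s,\qquad P_2-P_1=r_1t_1+r_2t_2 .$$
Thus $\omega(P_1,P_2)=uv$, where $u=(P_2-P_1)\cdot n_2=sr_1$ and $v=(P_1-P_2)\cdot n_1=sr_2$. Differentiating these relations gives
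$$\partial_1u=-s\varrho_1,\qquad\partial_2v=s\varrho_2,\qquad\partial_2r_1=r_2/s,\qquad\partial_1r_2=-r_1/s .$$
Consequently
$$\begin{aligned}
\partial_2(r_1^2v^2)&=2sr_1r_2^3+2u^2r_2\varrho_2,\\
\partial_1(u^2r_2\varrho_2)&=-2uv\varrho_1\varrho_2-sr_1^3\varrho_2,\\
\partial_2(r_1^3v)&=3r_1^2r_2^2+sr_1^3\varrho_2 .
\end{aligned}$$
Apply $\partial_1$ to the first identity and substitute the other two:
$$4uv\varrho_1\varrho_2=6r_1^2r_2^2+2\partial_1(sr_1r_2^3)-2\partial_2(sr_1^3r_2)-\partial_1\partial_2(s^2r_1^2r_2^2).$$
On integrating over $\theta$ at fixed $\alpha$, $\partial_1$ becomes $d/d\alpha$ and $\partial_2$ becomes $-d/d\alpha$. Hence
$$4\int_0^{2\pi}uv\varrho_1\varrho_2\,d\theta=6M_{22}+2\big(s(M_{13}+M_{31})\big)'+(s^2M_{22})''.$$
Multiply by $\chi$ and integrate by parts. There are no boundary terms at $\pi$. Indeed, $u$ and $v$ are smooth and vanish there, so the $r_i$ extend smoothly, while $s=0$. Since $ds=\varrho\,d\theta$ and the parameters $(\theta,\alpha)$ cover each unordered pair of boundary points once, the lemma follows in the smooth case.

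A general $\mathcal K$ is a Hausdorff limit of smooth bodies of positive curvature. Unique contact points converge, so the right side converges by (4) and dominated convergence. The left side converges because the image of arc length under $x\mapsto(x,n_x)$ depends weakly continuously on the body [11, Theorem 4.2.1]. ∎

We shall need to know that, for the Brownian hull, pairs with $\alpha(x,y)=0$ contribute nothing to (3). By Fubini's theorem, these pairs have positive measure only if the body has two parallel edges.

**Lemma 5.** Almost surely, $\operatorname{conv}B[0,1]$ has no two parallel edges.

*Proof.* The four endpoints of two parallel edges are extreme points, so $B$ visits them at four distinct times. Enclose these times in disjoint closed rational subintervals of $[0,1]$. Call them $D_1,D_2$ for one edge and $D_3,D_4$ for the other, with $D_4$ the latest. Then some unit vector $n$ is normal to an edge of $\operatorname{conv}B(D_1\cup D_2)$ and satisfies
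$$\max_{D_3}n\cdot B=\max_{D_4}n\cdot B.$$

Fix the four intervals, and an interval $D$ lying before $D_4$ and after the other three. Condition on the path before $D$ and on the increments after $D$. There are then countably many candidates for $n$. For each, the displayed equality prescribes the $n$-component of the Gaussian increment over $D$, so it has probability zero. A countable union over the intervals finishes the proof. ∎

## 3. Tangent lengths of the Brownian hull

In Sections 3 and 4, $T$ is an independent exponential time of rate $1/2$, and $\mathcal K=\operatorname{conv}B[0,T]$. Fix $\alpha\in(0,\pi)$. By isotropy, $m_{jk}(\alpha)=\mathbb E[r_1^jr_2^k]$ does not depend on $\theta$, and $m_{jk}=m_{kj}$.

Let $\xi$ have density $\phi(x)=1/(2\cosh(\pi x/2))$. It is symmetric, with variance $1$. Define
$$F_1(\nu)=\tanh(\alpha\nu/2),\qquad F_{j+1}(\nu)=\mathbb E\big[(\nu+\xi)F_j(\nu+\xi)\big].$$
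Let $e_j(\nu)$ be $\sinh(\pi\nu/2)$ for odd $j$ and $\cosh(\pi\nu/2)$ for even $j$.

**Proposition 6.** For all integers $j,k\ge1$,
$$m_{jk}(\alpha)=\sin\alpha\int_0^\infty\frac{\nu^2\sinh\pi\nu}{\sinh\alpha\nu}\,\frac{F_j(\nu)F_k(\nu)}{e_j(\nu)e_k(\nu)}\,d\nu .$$

The proof occupies the rest of this section.

### 3.1. Killed Brownian motion in a wedge

Let $W=\{0<\arg x<\alpha\}$, with side 1 at angle $0$ and side 2 at angle $\alpha$. Let $y_i(x)$ be the signed distance to the line containing side $i$, positive in $W$. Let $T_W$ be the exit time from $W$. For a bounded function $\varphi$ on $(0,\infty)$, put
$$U(x)=\mathbb P_x(T<T_W),\qquad h_\varphi(x)=\mathbb E_x\big[\varphi(|B_{T_W}|);\,T_W<T,\ B_{T_W}\in\text{side 2}\big].$$
Then $(1-\Delta)U=1$ and $(1-\Delta)h_\varphi=0$ in $W$. For smooth $\varphi$, both functions are smooth up to the boundary away from the vertex.

Let $q(r)$ be the inward normal derivative of $U$ at distance $r$ from the vertex. It is the same on both sides. Comparison with a half-plane gives $U\le1-e^{-y_i}$, so $0\le q\le1$.

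For $\varphi\in C_c^\infty(0,\infty)$, Green's identity gives
$$\int_Wh_\varphi\,dx=\int_W(U\Delta h_\varphi-h_\varphi\Delta U)\,dx=\int_0^\infty\varphi(r)q(r)\,dr.\tag{5}$$
Large arcs contribute nothing because $h_\varphi$ and its gradient decay exponentially. On an arc of small radius $\delta$, we have $U=O(\delta)$ and $h_\varphi=O(1)$. Rescaled gradient estimates give $\nabla U=O(1)$ and $\nabla h_\varphi=O(1/\delta)$, so this arc contributes $O(\delta)$. Thus (5) identifies $q(r)\,dr$ as the exit measure on either side when the starting point has Lebesgue measure.

We use the Bessel function $K_{i\nu}(r)=\frac12\int_{\mathbb R}e^{-r\cosh t+i\nu t}dt$ and the following classical facts [7, Chapters 5–6]. For $\nu>0$, it is bounded on $(0,\infty)$ and satisfies
$$\big(r^2-(r\partial_r)^2\big)K_{i\nu}=\nu^2K_{i\nu},\qquad\int_0^\infty rK_{i\nu}(r)\,dr=\frac{\pi\nu}{2\sinh(\pi\nu/2)}.\tag{6}$$
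For $\varphi\in C_c^\infty(0,\infty)$, the Kontorovich–Lebedev inversion formula is
$$\varphi(r)=\frac2{\pi^2}\int_0^\infty\nu\sinh(\pi\nu)K_{i\nu}(r)\hat\varphi(\nu)\,d\nu,\qquad\hat\varphi(\nu)=\int_0^\infty\varphi(r)K_{i\nu}(r)\frac{dr}r.\tag{7}$$
Shifting the contour in the definition of $K_{i\nu}$ by $i\big(\frac\pi2-\frac1{1+\nu}\big)$ gives
$$|K_{i\nu}(r)|\le e^{1-\pi\nu/2}K_0\Big(\frac r{2(1+\nu)}\Big).\tag{8}$$

In polar coordinates $(r,\vartheta)$, the function $K_{i\nu}(r)\sinh\nu\vartheta$ is a bounded solution of $\Delta h=h$ in $W$. Optional stopping therefore yields
$$h_{K_{i\nu}}(r,\vartheta)=K_{i\nu}(r)\frac{\sinh\nu\vartheta}{\sinh\nu\alpha}.\tag{9}$$

We may insert (7) in the definition of $h_\varphi$ and apply (9) under the integral sign. Indeed, integration by parts using (6) and (8) gives $\hat\varphi(\nu)=O(\nu^{-N}e^{-\pi\nu/2})$ for every $N$. The logarithmic singularity in (8) is integrable for the exit law, because $e^{-t/2}K_0(|B_t|)$ is a positive local martingale.

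Differentiating the result at $\vartheta=0$, the inward normal derivative of $h_\varphi$ on side 1 is $\int_0^\infty N(r,r')\varphi(r')\,dr'$, where
$$N(r,r')=\frac2{\pi^2rr'}\int_0^\infty\frac{\nu^2\sinh\pi\nu}{\sinh\alpha\nu}K_{i\nu}(r)K_{i\nu}(r')\,d\nu.\tag{10}$$

### 3.2. The joint density

**Lemma 7.** On $(0,\infty)^2$, the law of $(r_1,r_2)$ has density $2\sin\alpha\;q(r)N(r,r')q(r')$.

*Proof.* Let $\tau_i\in(0,T)$ be the almost surely unique time at which $y_i(B)$ attains its minimum on $[0,T]$. Define $V$ by $y_i(V)=y_i(B_{\tau_i})$ for $i=1,2$. Then $r_i=|B_{\tau_i}-V|$, and $r_1=r_2=0$ if $\tau_1=\tau_2$. Fix $\varphi_1,\varphi_2\in C_c^\infty(0,\infty)$.

Let $z$ be independent and uniform on the rhombus $\{0<y_1,y_2<\varepsilon\}$, whose area is $\varepsilon^2/\sin\alpha$. By Fubini's theorem, the path $X=B-V+z$ on $[0,T]$ has law
$$\frac{\sin\alpha}{\varepsilon^2}\int dx\;\mathbb P_x\Big(\,\cdot\,;\ 0<\min_{[0,T]}y_i(X)<\varepsilon,\ i=1,2\Big).$$
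Let $\sigma_i$ be the first time that $y_i(X)\le\varepsilon$. Consider the translates
$$W_1=\{y_1>\varepsilon,\ y_2>\varepsilon\},\qquad W_2=\{y_1>0,\ y_2>\varepsilon\}$$
of $W$, and let $\rho_i$ be the distance from $X_{\sigma_i}$ to the vertex of $W_i$. As $\varepsilon\downarrow0$, almost surely and uniformly in $z$, we have $\sigma_i\to\tau_i$, $\rho_i\to r_i$, and eventually $X_0\in W_1$. By bounded convergence,
$$\mathbb E[\varphi_1(r_1)\varphi_2(r_2);\tau_1<\tau_2]=\lim_{\varepsilon\downarrow0}\frac{\sin\alpha}{\varepsilon^2}\int_{W_1}\mathbb E_x[\varphi_1(\rho_1)\varphi_2(\rho_2);\sigma_1<\sigma_2<T<T_W]\,dx .$$

On the last event, the path leaves $W_1$ through side 1, then leaves $W_2$ through side 2, then stays in $W$ until $T$. We use the strong Markov property and the lack of memory of $T$, working backwards. All errors are uniform on the supports of the $\varphi_i$.

- The point $X_{\sigma_2}$ is at distance $\varepsilon$ from side 2 of $W$. So the last stage has probability $U(X_{\sigma_2})=\varepsilon q(\rho_2)+O(\varepsilon^2)$.
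- The point $X_{\sigma_1}$ is at distance $\varepsilon$ from side 1 of $W_2$. So the last two stages, weighted by $\varphi_2(\rho_2)$, contribute $\varepsilon^2\int N(\rho_1,r')\varphi_2(r')q(r')\,dr'+O(\varepsilon^3)$.
- By (5), integration over $x\in W_1$ gives $\rho_1$ the measure $q(r)\,dr$.

The limit is therefore $\sin\alpha\iint\varphi_1(r)q(r)N(r,r')q(r')\varphi_2(r')\,dr\,dr'$. The event $\tau_2<\tau_1$ contributes the same amount, by reflection and the symmetry of $N$. ∎

### 3.3. Proof of Proposition 6

Put $\Phi_j(\nu)=\int_0^\infty r^{j-1}q(r)K_{i\nu}(r)\,dr$. By (8), the integral of the absolute value is $O((1+\nu)^je^{-\pi\nu/2})$. So Lemma 7, (10) and Fubini's theorem give
$$m_{jk}=\frac{4\sin\alpha}{\pi^2}\int_0^\infty\frac{\nu^2\sinh\pi\nu}{\sinh\alpha\nu}\Phi_j(\nu)\Phi_k(\nu)\,d\nu .$$
It remains to show that $\Phi_j=\frac\pi2F_j/e_j$. For $j=1$, (5), (9) and (6) give
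$$\Phi_1(\nu)=\int_0^\infty rK_{i\nu}(r)\,dr\int_0^\alpha\frac{\sinh\nu\vartheta}{\sinh\nu\alpha}\,d\vartheta=\frac\pi2\,\frac{\tanh(\alpha\nu/2)}{\sinh(\pi\nu/2)}.$$

For the induction, let $Q_j(t)=\int_0^\infty r^{j-1}q(r)e^{-r\cosh t}dr$. Then $\Phi_j(\nu)=\int_0^\infty Q_j(t)\cos\nu t\,dt$ and $Q_{j+1}=-Q_j'/\sinh t$. Fourier inversion gives
$$\Phi_{j+1}(\nu)=\frac2\pi\int_0^\infty x\Phi_j(x)\int_0^\infty\frac{\sin xt\cos\nu t}{\sinh t}\,dt\,dx=\int_0^\infty\frac{x\sinh(\pi x)\Phi_j(x)}{\cosh\pi x+\cosh\pi\nu}\,dx .$$
Here we used $\int_0^\infty\frac{\sin at}{\sinh t}dt=\frac\pi2\tanh\frac{\pi a}2$, and all integrals converge absolutely.

Now $\sinh\pi x=2e_j(x)e_{j+1}(x)$, and
$$\frac{2e_{j+1}(x)e_{j+1}(\nu)}{\cosh\pi x+\cosh\pi\nu}=\phi(x-\nu)+(-1)^{j+1}\phi(x+\nu).$$
Since $xF_j(x)$ has parity $(-1)^{j+1}$, the induction hypothesis yields
$$e_{j+1}(\nu)\Phi_{j+1}(\nu)=\frac\pi2\int_{\mathbb R}xF_j(x)\phi(x-\nu)\,dx=\frac\pi2F_{j+1}(\nu).\qquad∎$$

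## 4. Proof of Theorem 1

Write $g(x)=\tanh(x/2)$ and $f(x)=xg(x)$, and let $\xi'$ be an independent copy of $\xi$. Then
$$\alpha F_2(x/\alpha)=\mathbb Ef(x+\alpha\xi)=G_\alpha(x),$$
$$\alpha^2F_3(x/\alpha)=\mathbb E\big[(x+\alpha\xi)f(x+\alpha\xi+\alpha\xi')\big]=:H_\alpha(x).$$
Substituting $x=\alpha\nu$ in Proposition 6 gives
$$m_{22}=\frac{2\sin\alpha}{\alpha^5}J(\alpha),\qquad m_{31}=\frac{2\sin\alpha}{\alpha^5}\int_0^\infty\frac{x^2}{\sinh x}\coth\Big(\frac{\pi x}{2\alpha}\Big)g(x)H_\alpha(x)\,dx.\tag{11}$$

**Step 1: expansion at $\alpha=0$.** Since $0\le f(x)\le x^2/2$, both $G_\alpha^2$ and $|gH_\alpha|$ are at most $C(x+\alpha)^4$ for $x\ge0$. Replacing $\tanh\frac{\pi x}{2\alpha}$ or $\coth\frac{\pi x}{2\alpha}$ by $1$ therefore changes the two integrals in (11) by at most
$$C\int_0^\infty x(x+\alpha)^4\Big(\coth\frac{\pi x}{2\alpha}-1\Big)dx=O(\alpha^6).$$
All derivatives of $f$ of positive order are bounded, and $\xi$ is symmetric with all moments finite. Hence the expectations defining $G_\alpha(x)$ and $H_\alpha(x)$ are smooth *even* functions of $\alpha\in\mathbb R$. Their $\alpha$-derivatives grow at most polynomially in $x$, uniformly for $|\alpha|\le\pi$. By Taylor's theorem, each of $m_{22}$ and $m_{31}$ has the form
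$$c\,\alpha^{-4}+c'\alpha^{-2}+O(1),\qquad0<\alpha<\pi.\tag{12}$$

In particular $J(\alpha)=J_0+J_2\alpha^2+O(\alpha^4)$. To find the coefficients, use $G_\alpha=f+\frac12\alpha^2f''+O(\alpha^4)$ and $g/\sinh x=g'$:
$$J_0=\int_0^\infty x^4gg'\,dx=2\int_0^\infty\frac{x^3\,dx}{\cosh^2(x/2)}=36\zeta(3),$$
$$J_2=\int_0^\infty x^3g'(2g'+xg'')\,dx=\frac12\int_0^\infty\big(x^4g'^2\big)'dx=0 .$$
This proves the first assertion of the theorem.

**Step 2: removing the cutoff.** Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon(\alpha)=\chi(\alpha/\varepsilon)$. Taking expectations in Lemma 4, which (4) permits, gives for small $\varepsilon$
$$\mathbb E\iint\chi_\varepsilon(\alpha(x,y))\,\omega\,ds_x\,ds_y=\pi\int_0^\pi\big[6\chi_\varepsilon m_{22}-4\chi_\varepsilon'\sin\alpha\,m_{31}+\chi_\varepsilon''\sin^2\alpha\,m_{22}\big]d\alpha.\tag{13}$$
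By (3), Lemma 5 and dominated convergence, the left side tends to
$$6\,\mathbb E\operatorname{Area}(\mathcal K)^2=6\,\mathbb ET^2\,\mathbb E\mathsf A^2=48\,\mathbb E\mathsf A^2<\infty.$$

Write $\operatorname{f.p.}\int_0^\pi$ for the constant term in the expansion of $\int_\varepsilon^\pi$ in powers of $\varepsilon$. Insert (12) in (13), and substitute $\alpha=\varepsilon t$ on $[\varepsilon,2\varepsilon]$. The right side becomes
$$C_3\varepsilon^{-3}+C_1\varepsilon^{-1}+6\pi\operatorname{f.p.}\int_0^\pi m_{22}\,d\alpha+O(\varepsilon).$$
The cutoff produces no constant term because (12) has no term in $\alpha^{-1}$. Since the left side has a finite limit, $C_3=C_1=0$. Thus
$$\mathbb E\mathsf A^2=\frac\pi4\operatorname{f.p.}\int_0^\pi\frac{\sin\alpha}{\alpha^5}J(\alpha)\,d\alpha.\tag{14}$$

**Step 3: the finite part.** The function $\alpha^{-5}\sin\alpha$ has the odd primitive
$$-\frac{\sin\alpha}{4\alpha^4}-\frac{\cos\alpha}{12\alpha^3}+\frac{\sin\alpha}{24\alpha^2}+\frac{\cos\alpha}{24\alpha}+\frac{\operatorname{Si}(\alpha)}{24}.$$
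Its finite-part integral is therefore the value of this primitive at $\pi$, namely $\frac1{24}(\operatorname{Si}(\pi)-\pi^{-1}+2\pi^{-3})$. Write $J=36\zeta(3)+(J-36\zeta(3))$ in (14) and subtract $(\mathbb E\mathsf A)^2=\pi^2/4$. ∎

## 5. Proof of Theorem 2

Shears preserve area, so we may replace $w$ by the bridge $\beta(t)=w(t)-tw(1)$. Then $\tilde{\mathsf A}=A^++A^-$, where $A^\pm$ is the area under the least concave majorant of $\pm\beta$. Hence
$$v_+=2\,\mathbb E(A^+)^2+2\,\mathbb E[A^+A^-]-2\pi/9.\tag{15}$$

Let $\tau_\lambda$ and $\sigma_\lambda$ be the times of the maximum and minimum of $\beta(t)-\lambda t$. They are unique for all but countably many $\lambda$. On $(0,1)$, minus the second derivative of the concave majorant is the image of Lebesgue measure under $\lambda\mapsto\tau_\lambda$. Integrating against $t(1-t)/2$ gives
$$A^+=\frac12\int_{\mathbb R}\tau_\lambda(1-\tau_\lambda)\,d\lambda,\qquad A^-=\frac12\int_{\mathbb R}\sigma_\lambda(1-\sigma_\lambda)\,d\lambda.\tag{16}$$

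**Lemma 8.** $\mathbb E(A^+)^2=\frac16+\frac{\pi^2}{192}$.

*Proof.* Run $w$ up to an independent exponential time $\Gamma$ of mean $1$. By Pitman and Ross [8, Theorem 1], the lengths and slopes $(\ell_i,s_i)$ of the faces of its concave majorant form a Poisson process with intensity
$$\Pi(d\ell,ds)=(2\pi\ell)^{-1/2}e^{-\ell(2+s^2)/2}\,d\ell\,ds.$$
The area $Y$ between the majorant and its chord is distributed as $\Gamma^{3/2}A^+$, so $\mathbb EY^2=6\,\mathbb E(A^+)^2$. The contact time of slope $\lambda$ is $\sum_i\ell_i\mathbf 1\{s_i>\lambda\}$. So the rescaled form of (16) reads
$$Y=\tfrac14\sum_{i\ne j}\ell_i\ell_j|s_i-s_j|.$$

The $s$-marginal of $\ell\,\Pi$ has density $(2+s^2)^{-3/2}$. Therefore $\int\ell'|s-s'|\,\Pi(d\ell',ds')=\sqrt{2+s^2}$, and $\mathbb EY=\frac14\int_{\mathbb R}(2+s^2)^{-1}ds=\pi/\sqrt{32}$. Split $Y^2$ according to whether the two pairs of indices share zero, one or two elements. Mecke's formula gives
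$$\mathbb EY^2=\frac{\pi^2}{32}+\frac14\int\ell^2(2+s^2)\,d\Pi+\frac18\iint\ell^2\ell'^2(s-s')^2\,d\Pi\,d\Pi=\frac{\pi^2}{32}+\frac34+\frac14.\qquad∎$$

For the mixed term, we use the projective invariance of the bridge to make an upper and a lower supporting line parallel. Put
$$\Lambda(s,t)=\frac{s(1-s)t(1-t)}{t-s}\log\frac{t(1-s)}{s(1-t)}.$$

**Lemma 9.** Let $R,\tau,\sigma$ be the range, time of maximum and time of minimum of $w$ on $[0,1]$. Then
$$\mathbb E[A^+A^-]=\frac{\sqrt{2\pi}}4\,\mathbb E\big[e^{w(1)^2/2}R\,\Lambda(\tau,\sigma)\big].$$

*Proof.* For $x\in\mathbb R$, define
$$l_x(t)=e^{-x}(1-t)+e^xt,\qquad t^*=e^xt/l_x(t),\qquad\beta^x(t^*)=\beta(t)/l_x(t).$$
Checking covariances shows that $\beta^x$ is a standard bridge. The transformation sends the line with endpoint values $(y_0,y_1)$ to the line with endpoint values $(e^xy_0,e^{-x}y_1)$. It preserves upper and lower supporting lines and their contact points.

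Let $a+\lambda t$ and $-c+\lambda't$ be the upper and lower supporting lines of $\beta$ with slopes $\lambda$ and $\lambda'$. The functions $a(\lambda)$ and $c(\lambda')$ are Lipschitz, with derivatives $-\tau_\lambda$ and $\sigma_{\lambda'}$ almost everywhere. Almost surely, the endpoint gaps $a+c$ and $a+c+\lambda-\lambda'$ are positive for all $\lambda,\lambda'$, by the law of the iterated logarithm. So exactly one $x$ makes the two image lines parallel. Their common slope $\eta$ and vertical distance $R^*$ satisfy
$$\eta=e^{-x}(a+\lambda)-e^xa=e^{-x}(\lambda'-c)+e^xc,\qquad R^*=e^x(a+c)=e^{-x}(a+c+\lambda-\lambda').$$

The map $(\lambda,\lambda')\mapsto(x,\eta)$ is locally Lipschitz. It is a bijection of $\mathbb R^2$, since $\beta^x$ has exactly one upper and one lower supporting line of slope $\eta$. Differentiating the two expressions for $\eta$ gives
$$l_x(\tau_\lambda)\,d\lambda=d\eta+[e^{-x}(a+\lambda)+e^xa]\,dx,\qquad l_x(\sigma_{\lambda'})\,d\lambda'=d\eta-[e^{-x}(c-\lambda')+e^xc]\,dx .$$
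The two brackets sum to $2R^*$. Hence
$$l_x(\tau_\lambda)\,l_x(\sigma_{\lambda'})\,d\lambda\,d\lambda'=2R^*\,dx\,d\eta.$$
Also $t(1-t)/l_x(t)=t^*(1-t^*)/l_{-x}(t^*)$. By (16) and the change-of-variables formula for Lipschitz maps,
$$A^+A^-=\frac14\iint_{\mathbb R^2}2R^*\,\frac{\tau^*(1-\tau^*)\,\sigma^*(1-\sigma^*)}{l_{-x}(\tau^*)\,l_{-x}(\sigma^*)}\,dx\,d\eta .$$
Here $R^*,\tau^*,\sigma^*$ are the range and the times of the extrema of $\beta^x(t)-\eta t$. For each $x$, they have the law of $(R,\tau,\sigma)$ given $w(1)=-\eta$. Take expectations and use
$$\int_{\mathbb R}\frac{2\,dx}{l_{-x}(s)l_{-x}(t)}=\frac1{t-s}\log\frac{t(1-s)}{s(1-t)}.$$
We obtain $\mathbb E[A^+A^-]=\frac14\int_{\mathbb R}\mathbb E[R\Lambda(\tau,\sigma)\mid w(1)=-\eta]\,d\eta$, which is the claim. ∎

Let $h(u,x)$ and $k(u)$ be the nonnegative functions with Laplace transforms
$$\int_0^\infty e^{-zu}h(u,x)\,du=\frac{\sinh((1-x)\sqrt{2z})}{\sinh\sqrt{2z}},\qquad\int_0^\infty e^{-zu}k(u)\,du=\kappa_1(z).$$
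The first is the density of the time at which Brownian motion from $x$ leaves $(0,1)$ through $0$. The second is the density of the time a three-dimensional Bessel process from $0$ takes to reach $1$. The next lemma is a form of the classical decomposition at the extrema. We prove it to fix the normalization.

**Lemma 10.** On $\{\tau<\sigma\}$, put
$$(u_1,u_2,u_3)=R^{-2}(\tau,\ \sigma-\tau,\ 1-\sigma),\qquad x=\frac{\max w}R,\qquad y=\frac{w(1)-\min w}R .$$
On this event, these variables have joint density $\bar u^{-1}h(u_1,x)k(u_2)h(u_3,y)$ on $(0,\infty)^3\times(0,1)^2$, where $\bar u=u_1+u_2+u_3$.

*Proof.* Run $w$ for a time $t$, and integrate over $t>0$ with Lebesgue measure. Put $a=\max w$, $c=-\min w$, $b=w(t)+c$ and $R=a+c$. Let $(t_1,t_2,t_3)=(\tau,\sigma-\tau,t-\sigma)$. Weight the path by $\exp(-\sum_i\gamma_i^2t_i/2)$, where $\gamma_i>0$.

Round $a,c$ down to multiples $a',c'$ of $\varepsilon$. Replace $\tau,\sigma$ by the hitting times of $a'$ and $-c'$, which converge to them as $\varepsilon\downarrow0$. For given $a',c'>0$, the path must hit $a'$ before $-c'$, then hit $-c'$ before $a'+\varepsilon$, then stay in $(-c'-\varepsilon,a'+\varepsilon)$. Put $R'=a'+c'$ and $b'=w(t)+c'$. The strong Markov property and the Green function of an interval give, for $0<b'<R'$, the weight
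$$\frac{\sinh\gamma_1c'}{\sinh\gamma_1R'}\cdot\frac{\sinh\gamma_2\varepsilon}{\sinh\gamma_2(R'+\varepsilon)}\cdot\frac{2\sinh(\gamma_3\varepsilon)\sinh\gamma_3(R'+\varepsilon-b')}{\gamma_3\sinh\gamma_3(R'+2\varepsilon)}\,db'.$$
Sum against a continuous function with compact support in $\{0<a,b<R\}$ and let $\varepsilon\downarrow0$. The Riemann sums converge, and the weighted density of $(a,b,R)$ is
$$2\,\frac{\sinh\gamma_1(R-a)}{\sinh\gamma_1R}\,\frac{\gamma_2}{\sinh\gamma_2R}\,\frac{\sinh\gamma_3(R-b)}{\sinh\gamma_3R}.$$

Invert the Laplace transforms and substitute $t_i=R^2u_i$, $a=Rx$, $b=Ry$. The unweighted measure becomes
$$2h(u_1,x)k(u_2)h(u_3,y)\,du\,dx\,dy\;R\,dR.$$
By scaling, the law of $(u,x,y)$ is the same for every duration $t=R^2\bar u$. So we may multiply by the probability density $t^{-1}\mathbf 1\{1\le t\le e\}$ and integrate out $R$. This replaces $2R\,dR$ by $1/\bar u$. ∎

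*Proof of Theorem 2.* In the variables of Lemma 10, $R=\bar u^{-1/2}$ and $w(1)=R(x+y-1)$. Hence
$$\sqrt{2\pi}\,R\,e^{w(1)^2/2}=\int_{\mathbb R}e^{\lambda(x+y-1)-\lambda^2\bar u/2}\,d\lambda .$$
Since $(u_1+u_2)(u_2+u_3)=u_2\bar u+u_1u_3$, we also have
$$\frac{\Lambda(\tau,\sigma)}{\bar u}=\sum_{j=1}^2\frac{u_1^ju_2^{1-j}u_3^j}{\bar u^{\,j+2}}\Big[\log\Big(1+\frac{u_2}{u_1}\Big)+\log\Big(1+\frac{u_2}{u_3}\Big)\Big].$$
The two logarithms contribute equally to the expectation in Lemma 9, as do the events $\tau<\sigma$ and $\sigma<\tau$. Put $\psi_\lambda(u)=\int_0^1e^{\lambda(x-1/2)}h(u,x)\,dx$. Lemmas 9 and 10 give
$$\mathbb E[A^+A^-]=\sum_{j=1}^2\int_{\mathbb R}d\lambda\int_{(0,\infty)^3}u_1^j\psi_\lambda(u_1)\;u_2^{1-j}k(u_2)\;u_3^j\psi_\lambda(u_3)\;\frac{e^{-\lambda^2\bar u/2}}{\bar u^{\,j+2}}\log\Big(1+\frac{u_2}{u_1}\Big)du .$$
By the gamma integral and Frullani's integral,
$$\frac{e^{-\lambda^2\bar u/2}}{\bar u^{\,j+2}}\log\Big(1+\frac{u_2}{u_1}\Big)=\int_{\lambda^2/2}^\infty dz\int_z^\infty dz'\,\frac{(z-\lambda^2/2)^{j+1}}{(j+1)!}\,e^{-z'u_1}\,\frac{e^{-zu_2}-e^{-z'u_2}}{z'-z}\,e^{-zu_3}.$$
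The Laplace transforms of $u^j\psi_\lambda(u)$ and $u^{1-j}k(u)$ are $\Psi_j(\lambda,\cdot)$ and $\kappa_j$. All integrands are nonnegative, so Tonelli's theorem gives $\mathbb E[A^+A^-]=I_1+I_2$. This is finite by Lemma 8 and the Cauchy–Schwarz inequality. Substituting it and Lemma 8 in (15) completes the proof. ∎

## 6. Proof of Theorem 3

Bounding the hull by a single disc or rectangle, as in [12], doubles the number of moments needed. We instead cut the walk into blocks, so that only products of *independent* lengths remain.

Call a family of random variables *$p$-UI* if their absolute $p$-th powers are uniformly integrable. This property is preserved by sums with a fixed number of terms and by products of two independent factors. It also passes to any family that, for every $\varepsilon>0$, is dominated by a $p$-UI family plus errors of $L^p$ norm at most $\varepsilon$.

For independent centred real variables $\eta_i$ and $p\ge2$, the Doob and Marcinkiewicz–Zygmund inequalities give
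$$\Big\|\max_{k\le m}\Big|\sum_{i\le k}\eta_i\Big|\Big\|_p\le C_p\sqrt m\,\max_i\|\eta_i\|_p.\tag{17}$$

Put $b_n=n$ if $\mu=0$, and $b_n=n^{3/2}$ otherwise. Choose coordinates with $\mu$ on the first axis. Let $X_n$ and $Y_n$ be the largest absolute values of the first and second coordinates of $S_0,\dots,S_n$.

Split each centred coordinate of $Z$ into a bounded centred part and a remainder of small $L^p$ norm. Apply (17) with exponent $2p$ to the first part and exponent $p$ to the second. This shows that
$$X_n\sqrt n/b_n\quad\text{and}\quad Y_n/\sqrt n\quad\text{are }p\text{-UI}.\tag{18}$$
Since $A_n\le4X_nY_n$, the Cauchy–Schwarz inequality gives $\mathbb EA_n\le Cb_n$.

For $n\ge m\ge2$, divide the steps into $m$ consecutive blocks, of lengths $1\le n_i\le2n/m$. Let $\mathcal K_i$ be the hull of the $i$-th block, restarted at the origin, with associated quantities $A^{(i)},X^{(i)},Y^{(i)}$. The full hull lies in $\mathcal K_1+\dots+\mathcal K_m$. Expand the area of this sum in mixed areas, and bound each mixed area by that of the enclosing rectangles. This gives
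$$A_n\le\sum_iA^{(i)}+4\sum_{i\ne j}X^{(i)}Y^{(j)}.\tag{19}$$
Taking $m=n$ and all $n_i=1$ shows that $A_n\in L^p$. So $c_n=\max_{1\le k\le n}\|A_k\|_p/b_k$ is finite.

Rewrite (19) as $A_n/b_n\le D_{n,m}+E_{n,m}$, where
$$D_{n,m}=\frac1{b_n}\sum_i\big(A^{(i)}-\mathbb EA^{(i)}\big),\qquad E_{n,m}=\frac1{b_n}\Big(\sum_i\mathbb EA^{(i)}+4\sum_{i\neq j}X^{(i)}Y^{(j)}\Big).$$
For fixed $m$, the family $(E_{n,m})_{n\ge m}$ is $p$-UI, by (18) and the independence of the blocks. Since $b_{n_i}\le2b_n/m$, (17) gives
$$\|D_{n,m}\|_p\le4C_p\,m^{-1/2}c_n.\tag{20}$$

First fix $m$ with $4C_pm^{-1/2}\le\frac12$. Then $c_n\le\max\{c_m,\frac12c_n+C(m)\}$ for all $n$, so $\sup_nc_n<\infty$. Now (20) shows that $\sup_{n\ge m}\|D_{n,m}\|_p\to0$ as $m\to\infty$. Hence $(A_n/b_n)$ is $p$-UI. Together with (1), this proves convergence of moments.

For the converse, $A_n\ge\frac12|\det(Z_1,Z_2)|$ when $n\ge2$. If $\mathbb EA_n^p<\infty$, Fubini's theorem gives $\mathbb E|\det(z,Z)|^p<\infty$ for almost every $z$ under the law of $Z$. By hypothesis, two such vectors $z$ are linearly independent. Therefore $\mathbb E|Z|^p<\infty$. ∎

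*Remark.* If $\mu=0$, then $L_n\le4(X_n+Y_n)$ and (18) show that $L_n/\sqrt n$ is $p$-UI. So the limit of $n^{-1}\operatorname{Var}L_n$ in [12] also needs only $\mathbb E|Z|^2<\infty$.
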